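\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,bbm,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mF}{\mathbbm F}
\newcommand{\ee}{\mathbbm e}
\newcommand{\rr}{\mathbbm r}
\newcommand{\rs}{\mathbbm s}
\newcommand{\qq}{\mathbbm q}
\newcommand{\ww}{\mathbbm w}
\newcommand{\gen}{{\mathtt g}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hdom}{hdom}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\oph}{H}
\newcommand*{\mat}[1]{\opm_{#1}(\C)}
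\newcommand*{\her}[1]{\oph_{#1}(\C)}
\newcommand{\rx}{\C(\!\langle x\rangle\!)}
\newcommand{\rex}{\mathfrak{R}_{\C}(x)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[A short proof of the rational Positivstellensatz]{A Short Proof of the Noncommutative Rational Positivstellensatz with Operator Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jindal, Klep and Vol\v{c}i\v{c} recently characterized, by a weighted sum-of-squares certificate, the operator-valued noncommutative rational functions that are positive semidefinite on the positivity set of a monic linear operator pencil. We give a short proof of their theorem. It uses the definition of the free skew field, linear algebra, and the theorems of Arveson and Stinespring. Singularities are avoided by a single linear perturbation of Hankel matrices, and matrix and operator coefficients are treated together. The proof lowers the complexity bound from $2\tau(R)+1$ to $\tau(R)$. It also shows that a positive rational expression with $\nu$ occurrences of variables is a sum of $\nu+1$ hermitian squares.
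\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

By Artin's solution of Hilbert's 17th problem, nonnegativity of a real rational function is always explained by a sum of squares \cite{BCR98}. For polynomials in freely noncommuting variables, evaluated at matrices of every size, the corresponding theorem is due to Helton \cite{Hel02} and McCullough \cite{McC01}. Helton, Klep and McCullough \cite{HKM} extended it to positivity on solution sets of linear matrix inequalities. Operator coefficients were later allowed in the inequality \cite{Zal17} and in the polynomial \cite{JKM25,JKMconvex}.

For rational functions the usual argument meets an obstacle: the matrix tuple produced by the Gelfand--Naimark--Segal (GNS) construction may be a singular point of the function. The theorems of Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV} and of Pascoe \cite{Pas18} exclude this by a regularity hypothesis. Vol\v{c}i\v{c} \cite{Vol} approached the general case by completing the GNS tuple to a larger one in the domain. Jindal, Klep and Vol\v{c}i\v{c} \cite{JKV} repaired the completion step and proved the Positivstellensatz with arbitrary singularities and operator coefficients. We prove their theorem without a completion step.

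\subsection{Notation and setting}

The notation follows \cite{JKV}. Let $x=(x_1,\dots,x_\gen)$ be self-adjoint free variables, $\rex$ the set of nondegenerate formal rational expressions in $x$, and $\rx$ the free skew field; see Section~\ref{s:prelim}. The functions represented by expressions $r,s,\dots$ are written $\rr,\rs,\dots$.

Throughout, $\cH$ and $\cK$ are nonzero complex Hilbert spaces of any dimension, and
\[
L=I_\cH+\sum_{j=1}^\gen H_jx_j,\qquad H_j=H_j^*\in\cB(\cH).
\]
It is convenient to put $x_0=1$, $H_0=I_\cH$, and $X_0=I$ for every matrix tuple $X$, so that $L(X)=\sum_{j=0}^\gen H_j\otimes X_j$. With $\her{n}$ denoting the hermitian $n\times n$ matrices, let
\[
\cD(L)=\bigcup_{n\ge1}\{X\in\her{n}^\gen: L(X)\succeq0\},
\qquad
\cS_L=\spa_\C\{H_0,\dots,H_\gen\}.
\]

Call a finite set $R\subset\rex$ {\bf closed} if it contains $1,x_1,\dots,x_\gen$, together with the adjoints and the subexpressions of all its members. The admissible sets of \cite{JKV} are the closed sets that satisfy a further condition on denominators, which we do not need. Write $\hdom R$ for the set of hermitian tuples at which every $r\in R$ is defined, and put
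\[
V_0=\C1,\qquad
V_\ell=\spa_\C\{\rr_1\cdots\rr_\ell: r_i\in R\},\qquad
V=\bigcup_{\ell\ge0}V_\ell.
\]
The spaces $V_\ell$ increase with $\ell$, and $V$ is a $*$-subalgebra of $\rx$. The complexity $\tau$ is $0$ on scalars and $1$ on variables, and obeys
\[
\tau(r+s)=\max\{\tau(r),\tau(s)\},\qquad
\tau(rs)=\tau(r)+\tau(s),\qquad
\tau(r^{-1})=2\tau(r).
\]
Finally, $\tau(R)=\max_{r\in R}\tau(r)$.

\subsection{Main results}

The main theorem of \cite{JKV} is the case of the following statement in which $R$ is admissible and $\ell=2\tau(R)+1$. For a linear map $\pi$ on $\cS_L$ we write $\pi(L)=\sum_{j=0}^\gen\pi(H_j)x_j$.

\begin{thmA}\label{t:main}
Let $R\subset\rex$ be closed, let $\ell\ge\tau(R)$, and let
\[
\mF=\sum_{a=1}^N C_a\otimes\rr_a,\qquad C_a\in\cB(\cK),\quad r_a\in R,
\]
be hermitian. Then
\begin{equation}\label{e:positive}
\mF(X)\succeq0\qquad\text{for all }X\in\cD(L)\cap\hdom R
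\end{equation}
if and only if
\begin{equation}\label{e:cert}
\mF=\rr^*\rr+\qq^*\pi(L)\qq
\end{equation}
for some $\rr,\qq$ and a unital completely positive map $\pi$ of the following form.
\begin{enumerate}[\rm (a)]
\item For infinite-dimensional $\cK$: $\rr,\qq\in\cB(\cK)\otimes V_\ell$ and $\pi:\cS_L\to\cB(\cK)$.
\item For $\cK=\C^d$: $\rr,\qq\in\opm_{md\times d}(V_\ell)$ and $\pi:\cS_L\to\mat{md}$, where $m=\dim V_\ell$.
\end{enumerate}
\end{thmA}

The proof needs only a small part of $V_\ell$. If the variables occur $\nu$ times in total in $r_1,\dots,r_N$, then an explicit subspace of dimension at most $\nu+1$ suffices. For $L=1$ this gives a representation with $\nu+1$ squares; see Corollary~\ref{c:H17}.

\subsection{Relation to earlier work}\label{ssec:earlier}

The proof in \cite{JKV} has two main parts. The first, building on \cite{Vol}, passes to linear representations of the expressions, splits the resulting pencils into irreducible components, and completes their rectangular evaluations to invertible ones. The second bounds the data of all certificates uniformly and deduces that the cone of certificates is ultraweakly closed. The theorem then follows by separation for $\dim\cK<\infty$, and by a limit of compressions in general. Neither part is used here.

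The first part is replaced by Proposition~\ref{p:moment}, which is the new step. We start from a tuple $Y$ that already lies in the domain, and add the Hankel matrices of a given functional to copies of $(tI,tY_1,\dots,tY_\gen)$. After normalization this yields a tuple that lies in the domain for large $t$, and hence for all but finitely many $t>0$. For small $t$ it almost represents the functional.

The second part is replaced by a device of McCullough \cite{McC01}: one regards $\mF$ as a completely positive map on a space of Hankel matrices and applies Arveson's extension theorem. A recent use of it, for free products, is \cite[Section~4.1]{JKLM}. We adjoin to the Hankel matrix a second block that accounts for $L$.

The other ingredients also have precedents, although we prove all of them. The induction in Lemma~\ref{l:reproduce} is that of \cite[Proposition~4.3]{Vol} (see also \cite[Section~4]{KPV}), with finer bookkeeping. Lemma~\ref{l:point} is a form of the local-global principle for linear dependence \cite[Section~6]{Vol2}. It appears as \cite[Lemma~7.1]{JKV}, where it is derived from the completion results. Perturbing a functional by a strictly positive one is a step in \cite{HKM}, and generic scaling parameters are used in \cite[Lemmas~7.1 and~8.2]{JKV} to move completed tuples into $\cD(L)$. The normalization that makes $\pi$ unital is the standard one, as in \cite[Proposition~5.2]{JKV}.

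\subsection{Guide to the paper}

Section~\ref{s:prelim} lists the background facts. Section~\ref{s:repro} attaches a finite-dimensional space to each rational expression. Section~\ref{s:hankel} approximates positive functionals by evaluations in $\cD(L)\cap\hdom R$. Section~\ref{s:proof} proves Theorem~\ref{t:main} and the bound on the number of squares.

\section{Preliminaries}\label{s:prelim}

\subsection{Free skew field}

A {\bf formal rational expression} is built from scalars and variables by sums, products and inverses. The expressions met along the way are its {\bf subexpressions}. The set $\dom_n r$ consists of those $X\in\mat{n}^\gen$ at which each inverse in $r$ exists, and $r$ is {\bf nondegenerate} if $\dom_n r\ne\emptyset$ for some $n$. Two nondegenerate expressions represent the same {\bf rational function} if they agree wherever both are defined. These functions form the skew field $\rx$ \cite{Ami66,KVV2}. The involution fixes the variables, conjugates scalars and reverses products. Thus $r^*$ is defined at $X^*$ exactly when $r$ is defined at $X$, and then $r^*(X^*)=r(X)^*$.

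By induction on $r$, the set $\dom_n r$ is Zariski open, the entries of $r(X)$ are regular functions on it, and domains and evaluations respect direct sums and simultaneous similarities. In particular, finitely many nondegenerate expressions have a common point of definition: direct sums provide a common size, and nonempty Zariski open sets intersect.

From now on $R$ is a closed set, and $\dom_nR=\bigcap_{r\in R}\dom_n r$. Evaluation at $X\in\dom_nR$ is a well-defined unital homomorphism $V\to\mat{n}$. It preserves adjoints if $X$ is hermitian.

\subsection{Completely positive maps}

Arveson's theorem \cite[Theorem~7.5]{Pau} says that a completely positive map from an operator system in a unital $C^*$-algebra into $\cB(\cK)$ has a completely positive extension to the whole algebra. By Stinespring's theorem \cite[Theorem~4.1]{Pau}, the extension has the form $U^*\sigma(\cdot)U$ for a unital $*$-representation $\sigma$ and a bounded operator $U$. We use the two theorems in the following form.

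\begin{lem}\label{l:AS}
Let $\cA$ be a unital $C^*$-algebra, and let $\cM\subseteq\opm_m(\cA)$ be a self-adjoint subspace containing a positive invertible element $D$. If $\Phi:\cM\to\cB(\cK)$ is completely positive, then there are a unital $*$-representation $\rho:\cA\to\cB(\cE)$ and $T_1,\dots,T_m\in\cB(\cK,\cE)$ such that
\[
\Phi(B)=\sum_{b,c=1}^m T_b^*\rho(B_{bc})T_c\qquad\text{for all }B=[B_{bc}]\in\cM.
\]
\end{lem}

\begin{proof}
Apply Arveson's theorem to $B\mapsto\Phi(D^{1/2}BD^{1/2})$ on the operator system $D^{-1/2}\cM D^{-1/2}$, and undo the conjugation. This extends $\Phi$ to a completely positive map $U^*\sigma(\cdot)U$ on $\opm_m(\cA)$. The images of the matrix units identify the space of $\sigma$ with some $\cE^m$ in such a way that $\sigma(B)=[\rho(B_{bc})]$ for a unital $*$-representation $\rho$. Write $U=\col(T_1,\dots,T_m)$.
\end{proof}

\section{Reproducing spaces of rational expressions}\label{s:repro}

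In this section we record the intermediate results that arise when an expression is applied to the function $1$, one variable at a time. Lemma~\ref{l:reproduce} shows that a tuple which multiplies these functions correctly also evaluates the expression correctly.

For $r\in\rex$ define a finite-dimensional subspace $W(r)\subset\rx$ recursively by
\begin{gather*}
W(\alpha)=\C1\quad(\alpha\in\C),\qquad
W(x_j)=\spa_\C\{1,x_j\},\qquad
W(r+s)=W(r)+W(s),\\
W(rs)=W(r)\rs+W(s),\qquad
W(r^{-1})=W(r)\rr^{-1}.
\end{gather*}

\begin{lem}\label{l:space}
For every $r\in R$ we have $1,\rr\in W(r)$ and $W(r)\subseteq V_{\tau(r)}$.
\end{lem}

\begin{proof}
We prove both claims by induction on the expression. They are clear for scalars and variables, and they pass to sums. For a product $rs\in R$ we have $1\in W(s)$ and $\rr\rs\in W(r)\rs\subseteq V_{\tau(r)}V_{\tau(s)}\subseteq V_{\tau(rs)}$.

For an inverse $r^{-1}\in R$, the space $W(r)\rr^{-1}$ contains $\rr^{-1}$ and $\rr\rr^{-1}=1$. Moreover $\rr^{-1}\in V_{\tau(r)}$: if $\tau(r)\ge1$ this holds because $\rr^{-1}\in V_1$, and if $\tau(r)=0$ then $\rr\in V_0$ is a scalar. Hence $W(r)\rr^{-1}\subseteq V_{2\tau(r)}$.
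\end{proof}

\begin{lem}\label{l:reproduce}
Let $W\subseteq V$ be a subspace, $Z\in\dom_nR$, and $J:W\to\mat{n\times k}$ a linear map such that, for $1\le j\le\gen$,
\begin{equation}\label{e:shift}
Z_jJ(\ww)=J(x_j\ww)\qquad\text{whenever }\ww\in W\text{ and }x_j\ww\in W.
\end{equation}
Then $r(Z)J(\ww)=J(\rr\ww)$ for all $r\in R$ and $\ww\in W$ with $W(r)\ww\subseteq W$.
\end{lem}

\begin{proof}
Note that $\rr\ww\in W$ by Lemma~\ref{l:space}. We use induction on the expression, for all $\ww$ at once. Scalars and sums are handled by linearity, and variables by \eqref{e:shift}. If $W(rs)\ww\subseteq W$, then $W(s)\ww\subseteq W$ and $W(r)\rs\ww\subseteq W$, so
\[
r(Z)s(Z)J(\ww)=r(Z)J(\rs\ww)=J(\rr\rs\ww).
\]
If $W(r^{-1})\ww\subseteq W$, then the induction hypothesis applies to $r$ and $\rr^{-1}\ww$, and gives $r(Z)J(\rr^{-1}\ww)=J(\ww)$. Multiply by $r(Z)^{-1}$, which exists because $r^{-1}\in R$.
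\end{proof}

\section{Hankel matrices and evaluations in the domain}\label{s:hankel}

In this section we choose one reference point (Lemma~\ref{l:point}) and use it to approximate every positive functional by evaluations in $\cD(L)\cap\hdom R$ (Proposition~\ref{p:moment}). Fix a finite-dimensional subspace $W\subseteq V$ containing $1$, with a basis $\ee_1=1,\ee_2,\dots,\ee_m$.

\begin{lem}\label{l:point}
There are a tuple $Y\in\hdom R$ with $L(Y)\succeq\frac12I$ and a vector $\eta$ such that $\ee_1(Y)\eta,\dots,\ee_m(Y)\eta$ are linearly independent.
\end{lem}

\begin{proof}
The set $\Omega=\{Y\in\hdom R:L(Y)\succeq\frac12I\}$ is closed under direct sums. We claim that each nonzero $\ww\in V$ is nonzero at some point of $\Omega$.

Represent $\ww$ by a polynomial expression in the members of $R$ in which every member occurs, if necessary with coefficient $0$. This expression is not equivalent to $0$. So for some $n$ the Zariski open set $\{X\in\dom_nR:\ww(X)\ne0\}$ is nonempty. Since $\her{n}^\gen$ is a real form of $\mat{n}^\gen$, a nonzero polynomial cannot vanish on a neighborhood of $0$ in $\her{n}^\gen$. The set therefore contains hermitian tuples arbitrarily close to $0$. As $L(0)=I$, it meets $\Omega$. This proves the claim, and in particular $\Omega\neq\emptyset$.

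Now choose $Y\in\Omega$ and $\eta$ so that $\{\ww\in W:\ww(Y)\eta=0\}$ has the least possible dimension. If this space contained some $\ww\ne0$, the claim would give $Y'\in\Omega$ and $\eta'$ with $\ww(Y')\eta'\ne0$. The pair $(Y\oplus Y',\eta\oplus\eta')$ would then contradict minimality.
\end{proof}

Fix such $Y\in\her{n}^\gen$ and $\eta\in\C^n$, and let $\mu(\ww)=\eta^*\ww(Y)\eta$ for $\ww\in V$. To a linear map $\lambda:V\to\mat{k}$ we attach the {\bf Hankel matrices}
\[
\Gamma_j(\lambda)=\big[\lambda(\ee_b^*x_j\ee_c)\big]_{b,c=1}^m\in\mat{mk},\qquad 0\le j\le\gen,
\]
and the operator
\begin{equation}\label{e:Gamma}
\Gamma(\lambda)=\Gamma_0(\lambda)\oplus\sum_{j=0}^\gen H_j\otimes\Gamma_j(\lambda).
\end{equation}
Put $\lambda^*(\ww)=\lambda(\ww^*)^*$. Then $\Gamma_j(\lambda^*)=\Gamma_j(\lambda)^*$ and $\Gamma(\lambda^*)=\Gamma(\lambda)^*$.

\begin{prop}\label{p:moment}
Let $\lambda:V\to\mat{k}$ be linear, with $\lambda=\lambda^*$ and $\Gamma(\lambda)\succeq0$. For all but finitely many $t>0$ there are $X\in\cD(L)\cap\hdom R$ of size $nk$ and $\gamma\in\mat{nk\times k}$ such that
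\begin{equation}\label{e:moment}
\gamma^*r(X)\gamma=\lambda(\rr)+t\mu(\rr)I_k
\qquad\text{for all }r\in R\text{ with }W(r)\subseteq W.
\end{equation}
\end{prop}

\begin{proof}
Choose $\zeta_1,\dots,\zeta_m\in\C^n$ with $\zeta_b^*\ee_c(Y)\eta=\delta_{bc}$. For $t>0$ define
\[
P_j=\sum_{b,c=1}^m\zeta_b\zeta_c^*\otimes\lambda(\ee_b^*x_j\ee_c)+t\,Y_j\otimes I_k,
\qquad 0\le j\le\gen.
\]
The double sum equals $S\,\Gamma_j(\lambda)S^*$, where $S=(\zeta_1\ \cdots\ \zeta_m)\otimes I_k$. Hence each $P_j$ is hermitian. From $\Gamma(\lambda)\succeq0$ and $L(Y)\succeq0$ we get
\[
P_0\succeq tI,\qquad \sum_{j=0}^\gen H_j\otimes P_j\succeq0.
\]
So the matrices $X_j=P_0^{-1/2}P_jP_0^{-1/2}$ form a tuple $X\in\cD(L)$. It is similar to the tuple $Z=Z(t)$ given by
\[
Z_j=P_0^{-1}P_j=P_0^{-1/2}X_jP_0^{1/2}.
\]

The entries of $Z(t)$ are rational functions of $t$, and $Z(t)\to Y\otimes I_k$ as $t\to\infty$. The limit lies in the Zariski open set $\dom_{nk}R$. Thus there is a polynomial $f$ on $\mat{nk}^\gen$ that vanishes outside $\dom_{nk}R$ but not at $Y\otimes I_k$. The rational function $f(Z(t))$ has a nonzero limit at infinity, so it has finitely many zeros. Fix any $t>0$ that is not one of them. Then $Z\in\dom_{nk}R$, and $X\in\hdom R$ by similarity.

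To verify \eqref{e:moment}, let $J(\ww)=\ww(Y)\eta\otimes I_k\in\mat{nk\times k}$ for $\ww\in V$. By the choice of the $\zeta_b$,
\begin{equation}\label{e:key}
P_jJ(\ww)=\sum_{b=1}^m\zeta_b\otimes\lambda(\ee_b^*x_j\ww)+tJ(x_j\ww),
\qquad \ww\in W,\quad 0\le j\le\gen,
\end{equation}
as one sees by taking $\ww=\ee_c$. The right-hand side depends only on the product $x_j\ww$. If $\ww$ and $x_j\ww$ both lie in $W$, it follows that $P_jJ(\ww)=P_0J(x_j\ww)$, which is \eqref{e:shift}. Lemma~\ref{l:reproduce} now gives $r(Z)J(1)=J(\rr)$ whenever $W(r)\subseteq W$. With $\gamma=P_0^{1/2}J(1)$ we obtain
\[
\gamma^*r(X)\gamma=J(1)^*P_0\,r(Z)J(1)=J(1)^*P_0J(\rr)=\lambda(\rr)+t\mu(\rr)I_k.
\]
The last equality uses \eqref{e:key} for $j=0$, together with $\ee_1=1$ and $\eta^*\zeta_b=\delta_{b1}$.
\end{proof}

\begin{rem}
The truncated GNS construction for $\lambda+t\mu I_k$ also gives a curve of tuples. Its limit at $t=\infty$ is only a compression of $Y\otimes I_k$, and compressions can leave the domain. This is why the $P_j$ are defined on the whole space on which $Y\otimes I_k$ acts.
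\end{rem}

\section{Operator-valued rational Positivstellensatz}\label{s:proof}

We now turn Proposition~\ref{p:moment} into a certificate (Theorem~\ref{t:general}). Two choices of the space $W$ then give Theorem~\ref{t:main} and Corollary~\ref{c:H17}.

\begin{thm}\label{t:general}
Let $R$ and $\mF$ be as in Theorem~\ref{t:main}, and let $W\subseteq V$ be a subspace of finite dimension $m$ containing $W(r_1),\dots,W(r_N)$. If \eqref{e:positive} holds, then \eqref{e:cert} holds with $\rr,\qq\in\cB(\cK,\cK^m)\otimes W$ and a unital completely positive map $\pi:\cS_L\to\cB(\cK^m)$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:space}, $W$ contains $1,\rr_1,\dots,\rr_N$. We keep the notation of Section~\ref{s:hankel}. Let $\cA=\C\oplus\cB(\cH)$, and write $1\oplus L=\sum_{j=0}^\gen\widehat H_jx_j$ with $\widehat H_j\in\cA$. For a linear functional $\lambda:V\to\C$, we identify \eqref{e:Gamma} with the matrix
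\[
\Gamma(\lambda)=\Big[\sum_{j=0}^\gen\lambda(\ee_b^*x_j\ee_c)\widehat H_j\Big]_{b,c=1}^m\in\opm_m(\cA).
\]
These matrices form a self-adjoint subspace $\cM\subseteq\opm_m(\cA)$. Its element $\Gamma(\mu)$ is positive and invertible. Indeed, the matrix $E$ with columns $\ee_b(Y)\eta$ is injective and $\Gamma_j(\mu)=E^*Y_jE$. So the two summands of $\Gamma(\mu)$ are $E^*E\succ0$ and $(I\otimes E)^*L(Y)(I\otimes E)\succeq\frac12I\otimes E^*E$.

The first row of $\Gamma_0(\lambda)$ determines $\lambda$ on $W$. We may therefore define a linear map
\[
\Phi:\cM\to\cB(\cK),\qquad \Phi(\Gamma(\lambda))=\sum_{a=1}^N\lambda(\rr_a)C_a.
\]
We claim that $\Phi$ is completely positive. Up to the order of tensor factors, an element of $\opm_k(\cM)$ is $\Gamma(\lambda)$ for a linear map $\lambda:V\to\mat{k}$, and applying $\Phi$ to its entries gives $\sum_aC_a\otimes\lambda(\rr_a)$. Suppose $\Gamma(\lambda)\succeq0$. Replacing $\lambda$ by $\frac12(\lambda+\lambda^*)$ does not change $\Gamma(\lambda)$, so we may assume $\lambda=\lambda^*$. By Proposition~\ref{p:moment} and \eqref{e:positive},
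\[
\sum_{a=1}^NC_a\otimes\big(\lambda(\rr_a)+t\mu(\rr_a)I_k\big)
=(I_\cK\otimes\gamma)^*\,\mF(X)\,(I_\cK\otimes\gamma)\succeq0
\]
for all but finitely many $t>0$. Letting $t\to0$ on the left proves the claim.

Lemma~\ref{l:AS} now provides $\rho:\cA\to\cB(\cE)$ and $T_1,\dots,T_m$ with
\[
\sum_{a}\lambda(\rr_a)C_a=\sum_{b,c,j}\lambda(\ee_b^*x_j\ee_c)\,T_b^*\rho(\widehat H_j)T_c
\]
for every linear functional $\lambda$ on $V$. The maps $\id\otimes\lambda$ separate the points of $\cB(\cK)\otimes V$, so
\begin{equation}\label{e:raw}
\mF=\mathbf e^*\,T^*\rho(1\oplus L)\,T\,\mathbf e,
\end{equation}
where $T=(T_1\ \cdots\ T_m):\cK^m\to\cE$ and $\mathbf e=\col(I_\cK\otimes\ee_1,\dots,I_\cK\otimes\ee_m)$.

It remains to put \eqref{e:raw} in the form \eqref{e:cert}. Split $\cE=\cE'\oplus\cE''$ so that $\rho(\alpha\oplus B)=\alpha I\oplus\rho''(B)$, and write $T=\col(T',T'')$ accordingly. Let $T''=\Theta|T''|$ be the polar decomposition, and let $\omega$ be a state on $\cS_L$. The map
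\[
\pi(B)=\Theta^*\rho''(B)\Theta+\omega(B)(I-\Theta^*\Theta),\qquad B\in\cS_L,
\]
is unital and completely positive, and $|T''|\,\pi(B)\,|T''|=(T'')^*\rho''(B)T''$. Hence \eqref{e:cert} holds with $\rr=|T'|\,\mathbf e$ and $\qq=|T''|\,\mathbf e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume \eqref{e:positive}. By Lemma~\ref{l:space}, Theorem~\ref{t:general} applies with $W=V_\ell$. For $\cK=\C^d$ its conclusion is (b). If $\cK$ is infinite-dimensional, take a unitary $U:\cK^m\to\cK$. Then $U\rr$, $U\qq$ and $U\pi(\cdot)U^*$ satisfy (a).

Conversely, assume \eqref{e:cert} and let $X\in\cD(L)\cap\hdom R$. Evaluation at $X$ is a $*$-homomorphism on $V$, and $\pi(L)(X)=(\pi\otimes\id)(L(X))\succeq0$. Thus $\mF(X)\succeq0$.
\end{proof}

\subsection{Hilbert's 17th problem and the number of squares}

Let $\nu(r)$ be the number of occurrences of variables in an expression $r$.

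\begin{cor}\label{c:H17}
Let $r_1,\dots,r_N\in\rex$ and $\nu=\sum_a\nu(r_a)$. Suppose that $\mF=\sum_aC_a\otimes\rr_a\in\cB(\cK)\otimes\rx$ is hermitian, and positive semidefinite at every $X\in\cD(L)$ at which $r_1,\dots,r_N$ are defined. Then the conclusion of Theorem~\ref{t:general} holds for a space $W\subset\rx$ of dimension $m\le\nu+1$.

In particular, if $L=1$, then $\mF$ is a sum of at most $\nu+1$ hermitian squares in $\cB(\cK)\otimes\rx$, and of one if $\cK$ is infinite-dimensional.
\end{cor}

\begin{proof}
Let $R$ consist of $1$, the variables, and all subexpressions of the $r_a$ and the $r_a^*$, including these expressions themselves. This set is closed, and $\hdom R$ is the set of hermitian tuples at which all $r_a$ are defined. So Theorem~\ref{t:general} applies with $W=\sum_aW(r_a)$.

By induction, $\dim W(r)\le\nu(r)+1$ for $r\in R$. Indeed, the two summands of $W(r+s)$ share the element $1$. Those of $W(rs)$ share $\rs$, and the first of them vanishes if $\rs=0$. Inversion does not change the dimension. As all $W(r_a)$ contain $1$, we get $m\le\nu+1$.

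If $L=1$, then \eqref{e:raw} reads $\mF=(|T|\mathbf e)^*(|T|\mathbf e)$, which is the sum of the hermitian squares of the $m$ block entries of $|T|\mathbf e$. If $\cK$ is infinite-dimensional, then $\mF=\rs^*\rs$ for $\rs=U|T|\mathbf e$, with any unitary $U:\cK^m\to\cK$.
\end{proof}

\end{document}
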